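# The effective Hadamard–Perron theorem from a single fixed-point equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga and Pesin proved that, along an effectively hyperbolic sequence of $C^{1+\alpha}$ maps, the images of an admissible manifold have uniform size, curvature and expansion at a set of times of positive density. We give a short proof that does not iterate the graph transform. In a suitably weighted norm, the nonlinearity of a whole orbit segment is bounded by a geometric series. One application of the contraction principle then gives the image manifold with all its properties. The proof also gives sharper rates of expansion and convergence.

## 1. Introduction

**Known results.** The theorem in question is Theorem A of Climenhaga and Pesin [CP], the main result of that paper. It is used in [CDP] to construct SRB measures without a dominated splitting. The only proof I know is the original one, which has three layers:

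1. a graph transform theorem with general moduli of continuity [CP, Theorem 7.1];
2. its Hölder version, governed by nine inequalities between parameter sequences [CP, Theorem C];
3. the construction of sequences satisfying these inequalities [CP, Theorem D].

Part of this machinery serves other results of [CP], which we do not reprove. Even when restricted to Theorem A, however, that method needs separate one-step estimates for the existence of the image graph, its Hölder curvature, its expansion, and the contraction between graphs. Each estimate loses a little in the exponent and must then be propagated by induction.

Later stable manifold theorems without domination, such as [CrP] for surfaces and [CMZ] for continuous splittings, have different hypotheses and conclusions.

**What is new.** We replace all these estimates by one, inequality (7) below. The observation behind it is the following, in the notation of Section 2. Fix the final time $n$, and measure lengths at time $j$ in units of $e^{-\lambda^u[j,n)}$. The nonlinear term entering at time $j$ then has size of order $\beta_{j-1}e^{-\alpha\lambda^u[j,n)}$. The failure of domination amplifies it by at most $e^{\alpha\Delta[j,n)}$. At an effective hyperbolic time, the product of these two numbers decays geometrically in $n-j$. So the whole segment is a small perturbation of a linear problem, whatever its length.

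The proof uses only the contraction principle and the finite-dimensional inverse function theorem. It gives Theorem A with three improvements:

- The thresholds are explicit and do not depend on the rate of domination.
- The expansion and convergence estimates have exactly the exponents of the linear problem.
- Images of admissible manifolds approach each other exponentially fast even without asymptotic domination.

**Credit.** Solving for orbits by variation of constants is Perron's method [Pe]. Its formulation through the inverse function theorem is due to Irwin [Ir], and [BP] uses Perron's method in the classical non-uniform theory. Mixed boundary conditions on a finite segment go back to Shilnikov [Sh] and are used to prove inclination lemmas, for instance in [GT, We]. The scales $r_n,\kappa_n$ and the elementary inequality (4) come from [CP]. The density argument is Pliss's [Pl].

## 2. Statements

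### Setting

Let $V_n=\mathbb R^d$ for $n\ge0$, with Euclidean norm $|\cdot|$, and let $\Omega_n\subset V_n$ be open neighbourhoods of $0$. Fix $\alpha\in(0,1]$ and write $|\cdot|_\alpha$ for the Hölder seminorm. The hypotheses of [CP] are as follows.

**(C1)** $f_n:\Omega_n\to V_{n+1}$ is a $C^{1+\alpha}$ diffeomorphism onto its image, and $f_n(0)=0$.

**(C2)** There are splittings $V_n=E_n^u\oplus E_n^s$, invariant under the maps $Df_n(0)$. We write $p=p^u+p^s$ accordingly.

**(C3)** There are $\lambda_n^u,\lambda_n^s\in\mathbb R$ and $\theta_n,\beta_n>0$ such that, for nonzero $v\in E_n^u$ and $w\in E_n^s$,
$$|Df_n(0)v|\ge e^{\lambda_n^u}|v|,\qquad |Df_n(0)w|\le e^{\lambda_n^s}|w|,\qquad \measuredangle(v,w)\ge\theta_n,$$
$$\max(1,|Df_n|_\alpha)\le\beta_n\sin\theta_{n+1}.$$

**(C4)** $|\lambda_n^u|\le L$, $|\lambda_n^s|\le L$ and $\beta_{n+1}\le e^L\beta_n$.

For a sequence $a$, write $a[k,n)=\sum_{i=k}^{n-1}a_i$. Fix $\bar\beta>0$ and put
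$$\Delta_n=\max\Big(0,\frac{\lambda_n^s-\lambda_n^u}{\alpha}\Big),\qquad
\lambda_n^e=\begin{cases}\lambda_n^u-\Delta_n,&\beta_n\le\bar\beta,\\[2pt] \min\big(\lambda_n^u-\Delta_n,\ \frac1\alpha\log\frac{\beta_{n-1}}{\beta_n}\big),&\beta_n>\bar\beta.\end{cases}$$
We set $\beta_{-1}=\bar\beta$, so that $\lambda_0^e$ is always defined. (The proof in [CP] assumes $\beta_0\le\bar\beta$, and then this convention does not affect $\lambda^e$.) Put
$$\chi^e=\liminf_{n\to\infty}\tfrac1n\lambda^e[0,n),\qquad \chi^g=\liminf_{n\to\infty}\tfrac1n(\lambda^u-\lambda^s)[0,n).$$
Fix $\chi>0$ and let
$$M_n=\max_{0\le k\le n}\big(\chi(n-k)-\lambda^e[k,n)\big)\ge0 .$$
The set of *effective hyperbolic times* is $\Gamma=\{n\ge1:M_n=0\}$.

Given $r,\kappa>0$, we use the scales of [CP, Theorem D]:
$$r_n=re^{-M_n},\qquad \kappa_n=\kappa e^{\alpha M_n},\qquad \gamma=\kappa r^\alpha=\kappa_nr_n^\alpha .$$
Thus $r_n=r$ and $\kappa_n=\kappa$ for $n\in\Gamma\cup\{0\}$. The last hypothesis says that the domains are large enough.

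**(C5)** $\Omega_n$ contains the box $Q_n=\{p:|p^u|<r_n,\ |p^s|<\gamma r_n\}$.

Let $\mathcal C_n$ be the set of $C^1$ maps $\psi:\{v\in E_n^u:|v|<r_n\}\to E_n^s$ with
$$\psi(0)=0,\qquad D\psi(0)=0,\qquad |D\psi|_\alpha\le\kappa_n .$$
Every such map satisfies $\|D\psi\|\le\gamma$.

Let $F_{m,n}=f_{n-1}\circ\dots\circ f_m$, wherever it is defined. For $\psi\in\mathcal C_m$, consider the connected component of $0$ in
$$F_{m,n}(\operatorname{graph}\psi)\cap\{p:|p^u|<r_n\}.$$
If this component is the graph of an element of $\mathcal C_n$, we call that element the *graph transform* $G_{m,n}\psi$. Given $\psi_0\in\mathcal C_0$, write $\psi_n=G_{0,n}\psi_0$.

### The theorem

**Theorem A** (Climenhaga–Pesin). *Fix $\bar\beta,L>0$, $\alpha\in(0,1]$, $\chi>\bar\chi>0$ and $\hat\chi^g>\bar\chi^g>0$. Let $\bar\gamma,r,\bar\theta>0$ be sufficiently small and $\kappa$ sufficiently large, depending only on these constants, with $\kappa r^\alpha\le\bar\gamma$. Suppose that (C1)–(C5) hold and $\chi^e>\chi$. Then $\Gamma$ has lower density at least $(\chi^e-\chi)/(L-\chi)>0$, and the following hold for $n\in\Gamma$.*

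**I.** *$\theta_n\ge\bar\theta$.*

**II.** *The graph transform $G_{0,n}=G_{n-1,n}\circ\dots\circ G_{0,1}:\mathcal C_0\to\mathcal C_n$ is well defined. In particular, $\psi_n$ is defined on the ball of radius $r$, with $\psi_n(0)=0$, $D\psi_n(0)=0$, $\|D\psi_n\|\le\bar\gamma$ and $|D\psi_n|_\alpha\le\kappa$.*

**III.** *If $0\le m\le n$ and $F_{m,n}$ maps $p,p'\in\operatorname{graph}\psi_m$ into $\operatorname{graph}\psi_n$, then*
$$|F_{m,n}p-F_{m,n}p'|\ge e^{(n-m)\bar\chi}|p-p'|.$$

**IV.** *If $\chi^g>\hat\chi^g$, then for all $\psi_0,\varphi_0\in\mathcal C_0$,*
$$\limsup_{n\to\infty,\ n\in\Gamma}\tfrac1n\log\|\psi_n-\varphi_n\|_{C^0}<-\bar\chi^g .$$

Our $\chi,\bar\chi,r,\kappa$ are called $\hat\chi^u,\bar\chi^u,\bar r,\bar\kappa$ in [CP]. The statement there leaves implicit that images are cut down to size, which is necessary already for $f_n(p)=2p$. The formulation by connected components follows the restatement in [CDP, Theorem 5.1], and the form of III is the one proved in [CP, §7.5]. Section 5 covers the other natural reading, in which one intersects with $Q_k$ after each step.

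### The quantitative version

Put $K=e^{2L}\bar\beta/(1-e^{-\alpha\chi})$. Our only conditions on $\gamma$ and $\kappa$ are
$$(1+\gamma)^3\,(\kappa e^{-\alpha\chi}+K)\le\kappa, \tag{1}$$
$$1+\gamma\le(1-3e^{2L}\gamma)\,e^{\chi-\bar\chi}. \tag{2}$$
Since $e^{-\alpha\chi}<1<e^{\chi-\bar\chi}$, both hold whenever $\gamma$ and $1/\kappa$ are below a positive threshold depending only on $\bar\beta,L,\alpha,\chi,\bar\chi$. Note that (2) implies $\gamma<1/3$ and $1+\gamma\le e^\chi$.

**Theorem 1.** *Assume (C1)–(C5), (1) and (2). Let $0\le m<n$ and $\psi,\varphi\in\mathcal C_m$.*

**(a)** *The graph transform $G_{m,n}\psi\in\mathcal C_n$ exists.*

**(b)** *If $F_{m,n}$ maps $p,p'\in\operatorname{graph}\psi$ into $\operatorname{graph}G_{m,n}\psi$, then*
$$|F_{m,n}p-F_{m,n}p'|\ge\frac{1-\gamma}{1+\gamma}\,e^{\lambda^u[m,n)}|p-p'|.$$

**(c)** $\ \|G_{m,n}\psi-G_{m,n}\varphi\|_{C^0}\le5\kappa_mr^{1+\alpha}\,e^{\lambda^s[m,n)-(1+\alpha)\lambda^u[m,n)}$.

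The exponents in (b) and (c) are attained by diagonal linear maps of $\mathbb R^2$, with $\psi=0$ and $\varphi(v)$ a small multiple of $|v|^{1+\alpha}$.

## 3. Proof of Theorem 1

Besides $\lambda^e\le\lambda^u-\Delta$, we need two facts about $\lambda^e$:
$$M_j-\lambda^e[j,n)\le M_n-\chi(n-j)\qquad(0\le j\le n), \tag{3}$$
$$\beta_{j-1}\le\bar\beta e^{\alpha M_j}\qquad(j\ge0). \tag{4}$$
For (3), take the index $k$ at which the maximum defining $M_j$ is attained, and use it in the maximum defining $M_n$.

Inequality (4) is clear when $\beta_{j-1}\le\bar\beta$, and in particular when $j=0$. Otherwise the definition of $\lambda^e$, induction and (3) give
$$\beta_{j-1}\le\beta_{j-2}e^{-\alpha\lambda^e_{j-1}}\le\bar\beta e^{\alpha(M_{j-1}-\lambda^e_{j-1})}\le\bar\beta e^{\alpha M_j}.$$

### Step 1. The equation

On the space of sequences $x=(x_m,\dots,x_n)$ with $x_k\in V_k$, consider the norms
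$$\|x\|_\mu=\max_{m\le k\le n}e^{\mu[k,n)}\big(|x_k^u|+|x_k^s|\big).$$
We write $\|x\|$ for the choice $\mu=\lambda^u$, and $\|x\|_*$ for the choice $\mu=\min(\lambda^u,\lambda^s)$. The second norm is needed only for (c). Both choices satisfy
$$\lambda^s-\alpha\Delta\le\mu\le\lambda^u,\qquad \mu\ge-L. \tag{5}$$
We work on the open convex neighbourhood of $0$
$$U=\{x:\ \|x\|<(1+\gamma)r_n,\ \ x_k\in Q_k\text{ for }m\le k<n\}.$$

Let $T_{j,k}=DF_{j,k}(0)$ for $j\le k$, and $T_{j,k}=T_{k,j}^{-1}$ for $j>k$. Define $R_j:U\to V_j$ by
$$R_m(x)=\psi(x_m^u),\qquad R_j(x)=f_{j-1}(x_{j-1})-T_{j-1,j}\,x_{j-1}\quad(m<j\le n).$$
A sequence $x\in U$ is an orbit starting on $\operatorname{graph}\psi$ if and only if $x_m^s=R_m(x)$ and $x_j=T_{j-1,j}x_{j-1}+R_j(x)$ for $m<j\le n$. Solve this recursion forwards in $E^s$ and backwards in $E^u$. We find that $x$ is such an orbit, with $x_n^u=v$, if and only if
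$$x=Jv+N(x), \tag{6}$$
where
$$(Jv)_k=T_{n,k}v,\qquad N(x)_k=\sum_{j=m}^{k}T_{j,k}R_j(x)^s-\sum_{j=k+1}^{n}T_{j,k}R_j(x)^u .$$
The map $N$ is $C^1$, with $N(0)=0$ and $DN(0)=0$. By (C3), $\|Jv\|\le|v|$ for $v\in E_n^u$.

### Step 2. The estimate

*For $x,y\in U$, and for the operator norm given by either choice of $\mu$,*
$$\|DN(x)-DN(y)\|_\mu\le\frac{\kappa_n}{(1+\gamma)^3}\,\|x-y\|^\alpha . \tag{7}$$

To prove this, take $\|\xi\|_\mu\le1$ and put $\eta_j=(DR_j(x)-DR_j(y))\xi$. Then $\eta_m\in E_m^s$ and $|\eta_m|\le\kappa_m|x_m^u-y_m^u|^\alpha|\xi_m^u|$. The projections onto $E_j^u$ and $E_j^s$ have norm at most $1/\sin\theta_j$, so for $j>m$ condition (C3) gives
$$|\eta_j^u|,\ |\eta_j^s|\le\beta_{j-1}|x_{j-1}-y_{j-1}|^\alpha|\xi_{j-1}|.$$
Put $b_m=\kappa_m$, and $b_j=e^{2L}\beta_{j-1}$ for $j>m$. By the definition of the norms, for all $j$,
$$|\eta_j^u|,\ |\eta_j^s|\le b_j\,e^{-\alpha\lambda^u[j,n)}\,e^{-\mu[j,n)}\,\|x-y\|^\alpha .$$
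The factor $e^{2L}$ pays for shifting the index from $j-1$ to $j$.

Next, (C3) and (5) give
$$e^{\mu[k,n)}|T_{j,k}\eta_j^s|\le e^{\alpha\Delta[j,k)}e^{\mu[j,n)}|\eta_j^s|\qquad(j\le k),$$
$$e^{\mu[k,n)}|T_{j,k}\eta_j^u|\le e^{\mu[j,n)}|\eta_j^u|\qquad(j>k).$$
Each $j$ occurs exactly once in $N(x)_k$, and $\Delta\ge0$. Hence the left side of (7) is at most $\|x-y\|^\alpha$ times
$$\sum_{j=m}^n b_j\,e^{-\alpha(\lambda^u-\Delta)[j,n)}\le\sum_{j=m}^n b_j\,e^{-\alpha\lambda^e[j,n)} .$$
By (4) and (3), this is at most
$$e^{\alpha M_n}\Big(\kappa e^{-\alpha\chi(n-m)}+e^{2L}\bar\beta\sum_{j=m+1}^ne^{-\alpha\chi(n-j)}\Big)\le e^{\alpha M_n}(\kappa e^{-\alpha\chi}+K).$$
Now (1) gives (7).

### Step 3. The solution

Take $y=0$ in (7) and use $\kappa_nr_n^\alpha=\gamma$. In both norms we get
$$\|DN(x)\|_\mu\le q:=\frac{\gamma}{1+\gamma}\qquad(x\in U).$$
So $N$ is $q$-Lipschitz on the convex set $U$ in both norms. In particular, (6) has at most one solution in $U$. Note that $1/(1-q)=1+\gamma$.

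Let $v\in E_n^u$ with $|v|<r_n$, and let $B=\{x:\|x-Jv\|\le\gamma r_n\}$. By (3), $r_ne^{-\lambda^u[k,n)}\le e^{-\chi}r_k$ for $k<n$. Also $(Jv)_k^s=0$. Therefore every $x\in B$ satisfies $\|x\|<(1+\gamma)r_n$ and
$$|x_k^u|<(1+\gamma)e^{-\chi}r_k\le r_k,\qquad |x_k^s|\le\gamma e^{-\chi}r_k\qquad(m\le k<n).$$
Thus $B\subset U$. On $B$ we have $\|N(x)\|\le q\|x\|\le\gamma r_n$, so $x\mapsto Jv+N(x)$ is a contraction of $B$ into itself. Hence (6) has exactly one solution $x(v)$ in $U$.

By the inverse function theorem applied to $I-N$, the map $v\mapsto x(v)$ is $C^1$, and
$$Dx(v)=P(v)J,\qquad P(v)=\big(I-DN(x(v))\big)^{-1},\qquad \|P(v)\|\le1+\gamma .$$
We have $x(0)=0$, $Dx(0)=J$ and
$$\|x(v)-x(v')\|\le(1+\gamma)|v-v'| . \tag{8}$$
Finally, the identity
$$P(v)-P(v')=P(v)\big(DN(x(v))-DN(x(v'))\big)P(v'),$$
together with (7) and (8), gives
$$\|Dx(v)-Dx(v')\|\le\kappa_n|v-v'|^\alpha . \tag{9}$$

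### Step 4. The conclusions

**(a)** Put $\tilde\psi(v)=x(v)_n^s$. The weight of the $n$-th coordinate is $1$, so $x(0)=0$, $Dx(0)=J$ and (9) show that $\tilde\psi\in\mathcal C_n$.

The graph of $\tilde\psi$ is connected, contains $0$, and is closed in the slab $\{|p^u|<r_n\}$. By uniqueness in Step 3, it consists of all points of this slab that are endpoints of orbits in $U$ starting on $\operatorname{graph}\psi$. The set $U$ is open, and an orbit depends continuously on its endpoint, so the graph is also open in $F_{m,n}(\operatorname{graph}\psi)$. It is therefore the required component, and $G_{m,n}\psi=\tilde\psi$.

**(b)** Since $F_{m,n}$ is injective, $p=x(v)_m$ and $p'=x(v')_m$ for some $v,v'$. The $m$-th coordinate of (8) gives
$$|p-p'|\le(1+\gamma)e^{-\lambda^u[m,n)}|v-v'|.$$
On the other hand, $|F_{m,n}p-F_{m,n}p'|\ge(1-\gamma)|v-v'|$, because $\tilde\psi$ is $\gamma$-Lipschitz.

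**(c)** Let $x=x(v)$. Let $y=Jv+N'(y)$ be the solution obtained with $\varphi$ in place of $\psi$. Since $N$ is $q$-Lipschitz for $\|\cdot\|_*$,
$$|x_n^s-y_n^s|\le\|x-y\|_*\le(1+\gamma)\|N(y)-N'(y)\|_* .$$
The $k$-th coordinate of $N(y)-N'(y)$ is $T_{m,k}w$, where $w=(\psi-\varphi)(y_m^u)\in E_m^s$. For this norm $\mu\le\lambda^s$, so
$$\|N(y)-N'(y)\|_*\le e^{\lambda^s[m,n)}|w|.$$
Moreover $|w|\le2\kappa_m|y_m^u|^{1+\alpha}$, and $|y_m^u|\le(1+\gamma)re^{-\lambda^u[m,n)}$ because $y\in U$. Since $2(1+\gamma)^3<5$, part (c) follows. ∎

## 4. Proof of Theorem A

Take $\bar\theta\le1/\bar\beta$. Take $\bar\gamma$ and $1/\kappa$ below the threshold for (1) and (2). Since $\gamma=\kappa r^\alpha\le\bar\gamma$, Theorem 1 applies.

**Density.** Note that $L\ge\chi^e>\chi$. Let $S_n=\lambda^e[0,n)-\chi n$, so that $M_n=\max_{k\le n}S_k-S_n$. The running maximum of $S$ starts at $0$. It can increase only at times in $\Gamma$, and then by at most $L-\chi$. Hence
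$$S_n\le(L-\chi)\,\#(\Gamma\cap[1,n]).$$
Divide by $n$ and take the lower limit.

**I.** For $n\in\Gamma$, (C3) and (4) give $\theta_n\ge\sin\theta_n\ge1/\beta_{n-1}\ge1/\bar\beta$.

**II.** By Theorem 1(a), all the maps $G_{m,n}:\mathcal C_m\to\mathcal C_n$ are defined. For $m<k<n$, the graph of $G_{k,n}G_{m,k}\psi$ is a connected subset of $F_{m,n}(\operatorname{graph}\psi)\cap\{|p^u|<r_n\}$ containing $0$. It therefore lies in the graph of $G_{m,n}\psi$. The two functions have the same domain, so they are equal. For $n\in\Gamma$ we have $r_n=r$ and $\kappa_n=\kappa$, which gives the stated bounds.

**III.** The case $m=n$ is trivial. For $m<n$ and $n\in\Gamma$, we have $\lambda^u[m,n)\ge\lambda^e[m,n)\ge\chi(n-m)$. By (2),
$$\frac{1-\gamma}{1+\gamma}\ge e^{-(\chi-\bar\chi)}\ge e^{-(\chi-\bar\chi)(n-m)}.$$
Now apply Theorem 1(b).

**IV.** The sequence $(1+\alpha)\lambda^u-\lambda^s$ is at least $\alpha\lambda^e+(\lambda^u-\lambda^s)$. It is also at least $\alpha(\lambda^u-\Delta)\ge\alpha\lambda^e$. So Theorem 1(c) gives, along all times and with no hypothesis on $\chi^g$,
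$$\limsup_{n\to\infty}\tfrac1n\log\|\psi_n-\varphi_n\|_{C^0}\le-\alpha\chi^e-\max(\chi^g,0).$$
The right side is negative, and it is less than $-\bar\chi^g$ when $\chi^g>\hat\chi^g$. ∎

## 5. Complement: cutting after every step

Suppose, as in the proof in [CP], that $\beta_0\le\bar\beta$. We check that intersecting with the boxes after every step gives the same manifolds. We also check that III holds for all orbits that stay in the boxes before time $n$.

Now $\beta_k\le e^L\beta_{k-1}$ for all $k\ge0$. Hence (4) and (1) give
$$\beta_kr_k^\alpha\le Kr^\alpha\le\gamma(1+\gamma)^{-3}.$$
So both components of $f_k-Df_k(0)$ are $\gamma/(1+\gamma)$-Lipschitz on $Q_k$.

Let $p,p'\in\operatorname{graph}\psi_k$ and $a=(p-p')^u$. Then $|(p-p')^s|\le\gamma|a|$ and $|p-p'|\le(1+\gamma)|a|$, so
$$f_kp-f_kp'=Df_k(0)a+z,\qquad |z^u|+|z^s|\le(e^L+2)\gamma|a|\le3e^{2L}\gamma\,e^{\lambda_k^u}|a| .$$
By (2), both $f_kp-f_kp'$ and its unstable component have length at least
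$$e^{\lambda_k^u-(\chi-\bar\chi)}|p-p'|. \tag{10}$$
In particular, $f_k(\operatorname{graph}\psi_k)$ projects injectively to $E_{k+1}^u$. Since it contains $\operatorname{graph}\psi_{k+1}$, we obtain
$$f_k(\operatorname{graph}\psi_k)\cap Q_{k+1}=\operatorname{graph}\psi_{k+1}.$$
Thus two orbits that start on $\operatorname{graph}\psi_m$ and lie in $Q_k$ for $m\le k<n$ lie on $\operatorname{graph}\psi_k$ at those times. For $n\in\Gamma$, multiplying the bounds (10) gives III for these orbits, even if their endpoints leave $Q_n$.
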